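\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cou}{\mathrm{Cou}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KGL}{\mathrm{KGL}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title[Motivic Cousin complexes]{A short proof of the vanishing theorem\\ for motivic Cousin complexes}
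\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cousin complex of a motivic spectrum on an essentially smooth local scheme over a noetherian base. We give a short proof of the theorem of Druzhinin, Kolderup and {\O}stv{\ae}r that this complex is exact above the codimension of the underlying point of the base, and that the bound is sharp. The proof uses a change of variables, Zariski's main theorem, and one explicit homotopy.

The original argument passes through the assertion that the Cousin complexes of all fibers are acyclic. We recover this assertion over bases of dimension at most one, and we show that it is false in dimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gersten resolutions over a base}

Let $A$ be a cohomology theory with supports. The filtration of a scheme $X$ by codimension gives the Cousin complex
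\begin{equation}\label{eq:cousin}
A(X)\to\bigoplus_{x\in X^{(0)}}A_x(X)\to\bigoplus_{x\in X^{(1)}}A_x(X)\to\cdots,
\end{equation}
with $A(X)$ in degree $-1$. On a local scheme of a smooth variety this complex is acyclic for the usual theories, by the work of Quillen \cite{Qui}, Bloch and Ogus \cite{BO}, and Gabber; see \cite{CHK} and \cite{Pan17}.

Over a base of positive dimension one expects exactness for a general theory only in high degrees. Gillet and Levine \cite{GL} proved such a result for $K$-theory over a discrete valuation ring. For henselian local schemes there are results of Skalit \cite{Ska}, Schmidt and Strunk \cite{SS}, Deshmukh, Kulkarni and Yadav \cite{DKY}, and Bouis and Kundu \cite{BK}. Over a discrete valuation ring, Panin \cite{Pan22} announced Zariski local results for general theories, and Gaidai-Turlov \cite{GT} treated \'etale cohomology using the presentation lemma of Panin and Stavrova \cite{PS}. Our subject is the theorem of Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO}, which needs no henselization and allows any motivic spectrum over a base of any finite dimension.

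\subsection{The vanishing theorem}

Let $B$ be a noetherian separated scheme of finite Krull dimension, and let $\SH(B)$ be its stable motivic homotopy category. We write $\Cou(X,\F)$ for the complex \eqref{eq:cousin} of the theory represented by $\F\in\SH(B)$. In \cite{DKO} it is denoted by $\pi\Cou^\bullet(X,\F)$. We prove the following statement, which is \cite[Theorem 1.1]{DKO}.

\begin{theorem}[Theorems \ref{th:vanishing} and \ref{th:sharp}]\label{th:main}
Let $U$ be an essentially smooth local $B$-scheme whose closed point lies over $z\in B$, and put $d=\codim_Bz$.
\begin{enumerate}
\item We have $H^i(\Cou(U,\F))=0$ for all $\F\in\SH(B)$ and all $i>d$.
\item If $d>0$ and $\F=\Sigma^\infty_{\PP^1}\bigl(B/(B-\overline{\{z\}})\bigr)$, then $H^d(\Cou(U,\F))\neq0$.
\end{enumerate}
\end{theorem}

The condition $d>0$ in (2) is also imposed in \cite[Theorem 8.6]{DKO}. It is necessary, since the complex is acyclic when $d=0$.

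\subsubsection{Relative curves}
Part (1) is deduced from a statement about curves over an arbitrary noetherian local scheme.

\begin{theorem}[Theorem \ref{th:null}]\label{th:intro-null}
Let $U$ be a noetherian local scheme, and let $f\colon C\to U$ be smooth of relative dimension one, with a section $s$. Let $W\subset C$ be closed and quasi-finite over $U$, and let $Y\subset U$ be a closed subset containing $f(W)$. Then the map $U/(U-Y)\to C/(C-W)$ induced by $s$ is zero in $\SH(U)$.
\end{theorem}

The simplification comes from allowing $W$ to be quasi-finite while assuming nothing about $C$ at infinity. Making a support finite, or compactifying a curve well, is a global problem, and this is what makes presentation lemmas hard over a base. Quasi-finiteness can be checked at one point of the closed fiber, and Nagata's change of variables achieves it for every residue field. Accordingly, we use no presentation lemma, no Bertini argument, and no separate treatment of finite or imperfect fields. We also do without the tools of \cite{DKO}: compactified framed correspondences, the reconstruction of $\SH(B)$ from framed spectra, strict homotopy invariance, and the $\tf$-topology. Unlike the arguments based on Gabber's presentation lemma, ours uses the invertibility of $\PP^1$.

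\subsubsection{Earlier ideas used in the proof}
The passage to a relative curve with a section is due to Quillen \cite[\S7]{Qui}. Its use for supports not containing the closed fiber goes back to \cite{GL}, and quasi-finite projections over a local base also occur in \cite[\S3]{Ska}. Stating effacement as a null-homotopy follows Panin \cite{Pan17}. The closest relative of our Lemma \ref{lm:function} is \cite[Corollary 3.2]{Pan22}, where the function is finite on the whole curve; we need finiteness on $W$ only. The homotopy is a Pontryagin--Thom collapse, as in Voevodsky's description of framed correspondences (see \cite{GP}), although no result of that theory is needed. The class which proves Theorem \ref{th:main}(2) is the one in \cite[\S8]{DKO}.

\subsection{Fibers and $\tf$-Cousin complexes}

In \cite{DKO}, Theorem \ref{th:main} is derived from two stronger assertions. Theorem 1.3 there says that $\Cou(U_w,\G)$ is acyclic for all $w\in B$ and $\G\in\SH(w)$. Theorem 1.2 there says that $\Cou(U,\F)$ is quasi-isomorphic to a shorter complex $\Cou_\tf(U,\F)$. Our proof of Theorem \ref{th:main} uses neither, and in fact neither holds in general.

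\begin{theorem}[Theorems \ref{th:fibers}, \ref{th:tf} and \ref{th:counter}]\label{th:intro-fibers}
Let $U$, $z$ and $d$ be as in Theorem \ref{th:main}.
\begin{enumerate}
\item Let $w\in B$ specialize to $z$, put $e=\codim_{\overline{\{w\}}}z$, and let $\G\in\SH(w)$. Then $H^i(\Cou(U_w,\G))=0$ for $i\geq e$, and $\Cou(U_w,\G)$ is acyclic if $e\leq1$.
\item If $d\leq1$, then $\Cou_\tf(U,\F)\to\Cou(U,\F)$ is a quasi-isomorphism for all $\F\in\SH(B)$.
\item When $B$ is the affine cone over a smooth complex plane cubic, there is an example with $d=e=2$ in which both the acyclicity in (1) and the conclusion of (2) fail.
\end{enumerate}
\end{theorem}

We make no claim about the variants for framed $\tf$-local $S^1$-spectra in \cite{DKO}, or about the applications in \cite[\S\S6--7]{DKO}.

\subsection{Notation}

Smooth morphisms are of finite type. An essentially smooth $B$-scheme is a cofiltered limit of smooth $B$-schemes with affine \'etale transition maps. Closed subsets carry the reduced structure when one is needed. A closed subset has \emph{codimension $\geq p$} if each of its points does; it is enough to check this at its generic points. No scheme is assumed to be catenary.

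\begin{center}
\begin{tabular}{l|l}
$X_{(x)}$, $\codim_Xx$ & $\Spec\cO_{X,x}$ and its dimension\\
$X^{(p)}$ & the set of points of codimension $p$\\
$X_w$ & the fiber of $X$ over a point $w$ of the base\\
$V(\varphi)$, $X[1/\varphi]$ & the zero scheme of a function $\varphi$ and its complement\\
$M_Z(X)$ & the pointed Nisnevich sheaf $X/(X-Z)$, or its suspension spectrum\\
$\F_X$ & the pullback of $\F\in\SH(B)$ to $\SH(X)$
\end{tabular}
\end{center}

\section{Motivic spectra and Cousin complexes}

This section collects the standard facts that we use.

\subsection{Cohomology with supports}

Let $S$ be a noetherian scheme of finite dimension. In $\SH(S)$, maps which are $\A^1$-homotopic are equal, and the following hold for smooth $S$-schemes; see \cite[\S3]{MV} and \cite{Voe}.
\begin{itemize}
\item[(M1)] A morphism $g\colon X'\to X$ with $g^{-1}(Z)\subset Z'$ induces $M_{Z'}(X')\to M_Z(X)$. This is an isomorphism if $g$ is \'etale, $g^{-1}(Z)=Z'$, and $Z'\to Z$ is an isomorphism.
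\item[(M2)] We have $M_Z(X)\wedge M_{Z'}(X')=M_{Z\times Z'}(X\times_SX')$, and $M_0(\A^N_S)$ is invertible.
\item[(M3)] Write $\PP^{N-1}=\PP^N-\A^N$. The map $\PP^N_S/\PP^{N-1}_S\to M_0(\PP^N_S)$ is an isomorphism, because $\PP^N-0$ is a line bundle over $\PP^{N-1}$.
\end{itemize}

For $\F\in\SH(B)$ and a closed subset $Z$ of a finite dimensional noetherian $B$-scheme $X$, put
\[
A_Z(X)=A^\F_Z(X)=\bigoplus_{n\in\mathbb Z}[M_Z(X),\F_X[n]]_{\SH(X)},\qquad A(X)=A_X(X),\qquad A_x(X)=A_{\{x\}}(X_{(x)}).
\]
If $X$ is smooth over a $B$-scheme $S$, then by adjunction
\begin{equation}\label{eq:adj}
A_Z(X)=\bigoplus_n[M_Z(X),\F_S[n]]_{\SH(S)}.
\end{equation}
These groups are \emph{continuous}: if $X=\varprojlim X_\nu$ with affine transition maps, and $Z$ and the $Z_\nu$ are the preimages of a closed subset at some stage, then $A_Z(X)=\varinjlim A_{Z_\nu}(X_\nu)$; see \cite[\S4.3]{CD} or \cite[Appendix C]{Hoy}. On essentially smooth $B$-schemes they therefore agree with the groups of \cite{DKO}.

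\subsection{Cousin complexes}

Let $D^p$ be the colimit of the groups $A_Z(X)$ over the closed subsets $Z\subset X$ of codimension $\geq p$, and let $E^p=\bigoplus_{x\in X^{(p)}}A_x(X)$. Thus $D^0=A(X)$. The localization sequences give exact sequences
\begin{equation}\label{eq:couple}
\cdots\to D^{p+1}\xrightarrow{\alpha}D^p\xrightarrow{\beta}E^p\xrightarrow{\gamma}D^{p+1}\xrightarrow{\alpha}D^p\to\cdots,
\end{equation}
where $\alpha$ enlarges supports and $\beta$ restricts to the local schemes $X_{(x)}$; see \cite[\S1]{CHK}.

\begin{definition}
The Cousin complex $\Cou(X,\F)$ is $D^0\xrightarrow{\beta}E^0\xrightarrow{\beta\gamma}E^1\xrightarrow{\beta\gamma}\cdots$, with $E^p$ in degree $p$.
\end{definition}

\begin{lemma}\label{lm:couple}
Let $r\geq0$, and suppose that $\alpha\colon D^p\to D^{p-1}$ is zero for all $p>r$. Then $H^i(\Cou(X,\F))=0$ for $i>r$, and $\beta$ identifies $D^r$ with the group of cocycles of degree $r$. In particular, the complex is acyclic if $r=0$.
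\end{lemma}

\begin{proof}
By \eqref{eq:couple}, $\beta$ is injective on $D^i$ for $i\geq r$. So for $i\geq r$ the cocycles of degree $i$ form the group $\ker\gamma=\beta(D^i)$. For $i>r$ the map $\gamma\colon E^{i-1}\to D^i$ is surjective, so these cocycles are boundaries.
\end{proof}

\subsection{Essentially smooth local schemes}\label{ss:local}

A flat morphism $g\colon X\to S$ of noetherian schemes satisfies the dimension formula \cite[Theorem 15.1]{Mat}
\begin{equation}\label{eq:dim}
\codim_Xx=\codim_Sg(x)+\codim_{X_{g(x)}}x.
\end{equation}
Let $U$, $z$ and $d$ be as in Theorem \ref{th:main}. Let $X$ be a stage of the limit defining $U$, and let $x\in X$ be the image of the closed point. Then $U$ and $X_{(x)}$ have the same strict henselization, so $U$ is noetherian. The map $U\to X_{(x)}$ is faithfully flat with zero-dimensional fibers, so it preserves the codimension of points. The closed fiber $U_z$ is regular and local, hence irreducible. We denote its generic point by $\xi$. By \eqref{eq:dim},
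\begin{equation}\label{eq:xi}
\codim_U\xi=d.
\end{equation}

\section{Quasi-finite supports on relative curves}

In this section we prove Theorem \ref{th:intro-null}. We fix a noetherian local scheme $U$, a smooth morphism $f\colon C\to U$ of relative dimension one with a section $s$, and a closed subscheme $W\subset C$ which is quasi-finite over $U$. To \emph{shrink} $C$ is to replace it by an open neighborhood of $s(U)$, and $W$ by its intersection with this neighborhood. Since $U$ is local, an open set contains $s(U)$ as soon as it contains the image of the closed point.

We use Zariski's main theorem in the following form: a separated quasi-finite morphism to a noetherian scheme is an open immersion followed by a finite morphism \cite[Tag 05K0]{Sta}.

\begin{lemma}\label{lm:function}
After shrinking, $C$ is affine and there are $\tau\in\cO(C)$ and $\lambda\in\cO(C)^\times$ such that
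\begin{enumerate}
\item $\tau\colon C\to\A^1_U$ is \'etale, $V(\tau)=s(U)$, and $\lambda\equiv1+\tau\pmod{\tau^2}$;
\item $\lambda|_W\colon W\to\A^1_U$ is finite;
\item $W\cap V(\lambda-1)\subset s(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an \'etale coordinate $\tau$ near $s(U)$, and subtract $s^*\tau$ from it. Then $s$ is a section of the \'etale $U$-scheme $V(\tau)$, so its image is open in $V(\tau)$. After shrinking, $C$ is affine and $V(\tau)=s(U)$.

Embed $W$ as an open subscheme of a finite $U$-scheme $\overline W$. This scheme is affine and semi-local. The scheme $W'=W\cap V(\tau^2)$ is finite over $U$, since $1$ and $\tau$ generate its ring of functions as a module. Hence $W'$ is a closed subscheme of $\overline W$. Let $R$ be the union of $\overline W-W$ and the closed points of $\overline W$ outside $W'$. It is closed and disjoint from $W'$. By the Chinese remainder theorem there is $\bar\mu\in\cO(\overline W)$ with
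\[
\bar\mu|_{W'}=1-\tau,\qquad\bar\mu|_R=0.
\]
Extend $\bar\mu|_W$ to a function on $C$ of the form $\mu=1-\tau(1+\tau h)$, with $h\in\cO(C)$. We claim that $C[1/\mu]$ and $\lambda=1/\mu$ have the required properties. Property (1) is clear.

Since $\bar\mu$ vanishes outside $W$, we have $W[1/\mu]=\overline W[1/\bar\mu]$. The ring of functions of this scheme is generated by $\lambda$ over the finite $\cO(U)$-algebra $\cO(\overline W)$. This proves (2).

The closed subset $V(\bar\mu-1)$ of $\overline W$ lies in $W$. It is the disjoint union of its closed subsets $W\cap V(\tau)$ and $W\cap V(1+\tau h)$. The second one misses $W'$ and $R$, and thus contains no closed point of $\overline W$. Being closed in $\overline W$, it is empty. This proves (3).
\end{proof}

The fibers of $\lambda|_W$ form a family of finite $U$-schemes which lies in the section at $\lambda=1$ and is empty at $\lambda=0$. We turn this family into a homotopy.

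\begin{theorem}\label{th:null}
For every closed subset $Y\subset U$ containing $f(W)$, the map $\sigma\colon M_Y(U)\to M_W(C)$ induced by $s$ is zero in $\SH(U)$.
\end{theorem}

\begin{proof}
The map $\sigma$ factors through the corresponding map for any neighborhood of $s(U)$, so we may assume the conclusions of Lemma \ref{lm:function}. Write $d\lambda=\lambda'\,d\tau$. Both $\lambda$ and $\lambda'$ equal $1$ on $s(U)$. Choose a closed immersion $y=(y_1,\dots,y_N)\colon C\to\A^N_U$ with $y_1=\tau$ and $y\circ s=0$. Put $P=\A^1\times\PP^N_U$, and define
\[
\varepsilon\colon C\times\A^N\to\A^1\times\A^N_U\subset P,\qquad
\varepsilon(c,v)=\bigl(\lambda(c)+(\lambda'(c)-1)v_1,\ y(c)+v\bigr).
\]
This map has three properties.

\emph{(a) It is \'etale along $C\times0$.} Along $C\times0$ its components $\varepsilon_0,\dots,\varepsilon_N$ satisfy
\[
d\varepsilon_0-(\lambda'-1)\,d\varepsilon_1=d\tau,\qquad d\varepsilon_i\equiv dv_i\pmod{d\tau}\quad(1\leq i\leq N).
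\]
So the $d\varepsilon_i$ form a basis of the differentials relative to $U$.

\emph{(b) It satisfies $\varepsilon\circ(s\times\id)=i_1|_{\A^N_U}$,} where $i_1\colon\PP^N_U\to P$ is the fiber over $1\in\A^1$. This holds because $\lambda=\lambda'=1$ and $y=0$ on $s(U)$.

\emph{(c) It maps $W\times0$ isomorphically onto a closed subscheme $\Gamma\subset P$.} Indeed, $\varepsilon|_{C\times0}=(\lambda,y)$ is an immersion, and its restriction to $W$ is proper by Lemma \ref{lm:function}(2).

Let $\Omega_0\subset C\times\A^N$ be the open set on which $\varepsilon$ is \'etale. The \'etale map $\Omega_0\times_P\Gamma\to\Gamma$ has a section with image $W\times0$, so the complement of $W\times0$ in $\Omega_0\times_P\Gamma$ is closed in $\Omega_0$. This complement misses $C\times0$, on which $\varepsilon$ is injective. Removing it leaves an open set $\Omega\supset C\times0$ with $\Omega\cap\varepsilon^{-1}(\Gamma)=W\times0$. Put $\Omega'=(s\times\id)^{-1}(\Omega)$, a neighborhood of the zero section of $\A^N_U$.

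By Lemma \ref{lm:function}(3) we have $i_1^{-1}(\Gamma)\subset Y\times0$. Hence (b) gives a commutative diagram
\[
\begin{tikzcd}
M_{Y\times0}(\A^N_U)\arrow[d,"s\times\id"'] & M_{Y\times0}(\Omega')\arrow[l]\arrow[r]\arrow[d,"s\times\id"'] & M_{Y\times0}(\PP^N_U)\arrow[d,"i_1"]\\
M_{W\times0}(C\times\A^N) & M_{W\times0}(\Omega)\arrow[l]\arrow[r,"\varepsilon"] & M_\Gamma(P).
\end{tikzcd}
\]
The horizontal maps are isomorphisms by (M1). The left vertical map is $\sigma\wedge M_0(\A^N_U)$. By (M2) and (M3), it now suffices to show that the composite
\begin{equation}\label{eq:collapse}
M_Y(U)\wedge(\PP^N_U/\PP^{N-1}_U)\xrightarrow{\ \simeq\ }M_{Y\times0}(\PP^N_U)\xrightarrow{\ i_1\ }M_\Gamma(P)
\end{equation}
is zero. The set $\Gamma$ misses $\A^1\times\PP^{N-1}_U$ and $\A^1\times\PP^N_{U-Y}$. Therefore the identity of $P$ induces a map of pointed sheaves
\[
\A^1_+\wedge M_Y(U)\wedge(\PP^N_U/\PP^{N-1}_U)\to M_\Gamma(P).
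\]
At $1\in\A^1$ this homotopy is \eqref{eq:collapse}. At $0\in\A^1$ it is the constant map to the base point, since $\lambda$ is a unit and so $\Gamma$ misses $0\times\PP^N_U$.
\end{proof}

\section{The main theorem}

In this section we prove Theorem \ref{th:main}. We keep the notation $U$, $z$, $d$, $\xi$ of \S\ref{ss:local}. The map $U\to B$ factors through $B_{(z)}$, so we may and do assume that $B$ is local with closed point $z$.

\subsection{Effacement}

\begin{lemma}\label{lm:projection}
Let $X$ be a smooth $B$-scheme, let $T\subset X$ be closed, and let $x\in T_z$. Suppose that $T$ does not contain the irreducible component of $X_z$ through $x$. After replacing $X$ by a neighborhood of $x$, there is a smooth $B$-morphism $X\to\A^{n-1}_B$ of relative dimension one whose restriction to $T$ is quasi-finite.
\end{lemma}

\begin{proof}
We may assume that $X_z$ is irreducible and that there is an \'etale map $(t_1,\dots,t_n)\colon X\to\A^n_B$. Then $0\leq\dim T_z<n$, so some nonzero polynomial $\varphi\in k(z)[t_1,\dots,t_n]$ vanishes on $T_z$. Choose $m>\deg\varphi$ and use the coordinates $t_i'=t_i-t_n^{m^i}$, for $1\leq i<n$, together with $t_n$. In these coordinates the monomial $t_1^{a_1}\cdots t_n^{a_n}$ is monic in $t_n$ of degree $a_n+a_1m+\dots+a_{n-1}m^{n-1}$. These degrees are distinct for the monomials of $\varphi$, so $\varphi$ is monic in $t_n$ up to a nonzero scalar.

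It follows that the smooth map $(t'_1,\dots,t'_{n-1})\colon X\to\A^{n-1}_B$ has finite fibers on $T_z$. Its restriction to $T$ is thus quasi-finite at $x$, and the quasi-finite locus is open \cite[Tag 01TI]{Sta}.
\end{proof}

\begin{proposition}\label{pr:efface}
Let $\F\in\SH(B)$, and let $Z\subset U$ be a closed subset of codimension $\geq p$ with $\xi\notin Z$. Then every $a\in A_Z(U)$ maps to zero in $A_Y(U)$ for some closed subset $Y\supset Z$ of codimension $\geq p-1$.
\end{proposition}

\begin{proof}
We may assume $Z\neq\emptyset$. By continuity there are a stage $g\colon U\to X$ of the limit defining $U$, a closed subset $T\subset X$ with $g^{-1}(T)=Z$, and a class $b\in A_T(X)$ with $g^*b=a$. We are free to replace $X$ by a neighborhood of the image $x$ of the closed point.

Recall that $U\to X_{(x)}$ is surjective and preserves codimension. After removing the components of $T$ that miss $x$, the set $T$ therefore has codimension $\geq p$. Moreover, $T$ does not contain $g(\xi)$, which is the generic point of the component of $X_z$ through $x$. Lemma \ref{lm:projection} provides a smooth map $X\to S=\A^{n-1}_B$ of relative dimension one which is quasi-finite on $T$.

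Let $C=U\times_SX$, with projections $f\colon C\to U$ and $q\colon C\to X$, and put
\[
s=(\id,g)\colon U\to C,\qquad W=q^{-1}(T),\qquad Y=\overline{f(W)}.
\]
Then $W$ is quasi-finite over $U$, and $Z\subset Y$ because $s(Z)\subset W$. For $c\in W$, the points $f(c)\in U$ and $q(c)\in T$ have the same image $t\in S$. Both $U$ and $X$ are flat over $S$, so \eqref{eq:dim} gives
\[
\codim_Uf(c)\ \geq\ \codim_St\ \geq\ \codim_Xq(c)-1\ \geq\ p-1.
\]
The generic points of $Y$ lie in $f(W)$, so $Y$ has codimension $\geq p-1$.

Since $q\circ s=g$, the image of $a$ in $A_Y(U)$ is the image of $q^*b$ under $s^*\colon A_W(C)\to A_Y(U)$. This map is zero by \eqref{eq:adj} and Theorem \ref{th:null}.
\end{proof}

\subsection{Vanishing and sharpness}

\begin{theorem}\label{th:vanishing}
For every $\F\in\SH(B)$ we have $H^i(\Cou(U,\F))=0$ for $i>d$. If $d=0$, then $\Cou(U,\F)$ is acyclic.
\end{theorem}

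\begin{proof}
By \eqref{eq:xi}, a closed subset of $U$ of codimension $\geq p$ does not contain $\xi$ when $p>d$. So $D^p\to D^{p-1}$ is zero for $p>d$, by Proposition \ref{pr:efface}. Apply Lemma \ref{lm:couple} with $r=d$.
\end{proof}

\begin{theorem}\label{th:sharp}
If $d>0$ and $\F=M_{\overline{\{z\}}}(B)$, then $H^d(\Cou(U,\F))\neq0$.
\end{theorem}

\begin{proof}
The spectrum $\F_U=M_{U_z}(U)$ restricts to zero on $U-U_z$. By \eqref{eq:xi} this open set contains all points of codimension $d-1$, so $E^{d-1}=0$. It remains to find a nonzero cocycle in $E^d$.

The identity of $\F_U$ is an element of $A_{U_z}(U)$ and so gives a class $c\in D^d$. Then $\beta(c)$ is a cocycle, and its component at $\xi$ is the identity of $\F_{U_{(\xi)}}$. This is nonzero, since the pullback of $\F_{U_{(\xi)}}$ to the closed point $\xi$ is the sphere spectrum of the nonzero category $\SH(k(\xi))$.
\end{proof}

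This completes the proof of Theorem \ref{th:main}.

\section{Cousin complexes of the fibers}

In this section we prove Theorem \ref{th:intro-fibers}. Let $j\colon B'\to B$ be an open immersion or the inclusion of a point, and let $\G\in\SH(B')$. By adjunction and continuity,
\begin{equation}\label{eq:push}
A^{j_*\G}_Z(X)=A^\G_{Z\times_BB'}(X\times_BB')
\end{equation}
for noetherian essentially smooth $B$-schemes $X$, naturally in $X$ and $Z$.

\subsection{The range of exactness}

\begin{theorem}\label{th:fibers}
Let $w\in B$ specialize to $z$, put $e=\codim_{\overline{\{w\}}}z$, and let $\G\in\SH(w)$. Then $H^i(\Cou(U_w,\G))=0$ for $i\geq e$, and the complex is acyclic if $e\leq1$.
\end{theorem}

\begin{proof}
Base change to the local scheme of $\overline{\{w\}}$ at $z$ does not change $U_w$. So we may assume that $B$ is local and integral, with generic point $j\colon w\to B$, and that $d=e$. Now $U_w$ is a localization of $U$, and its points have the same codimension in both schemes.

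Let $p\geq\max(e,1)$, and let $Z\subset U_w$ be closed of codimension $\geq p$, with closure $\overline Z\subset U$. We have $\xi\notin Z$, since $\xi$ lies in $U_w$ only when it has codimension zero. We also have $\xi\notin\overline Z-Z$, since the points of this set have codimension $>p\geq e$. Apply Proposition \ref{pr:efface} to $j_*\G$ and $\overline Z$. By \eqref{eq:push}, each class in $A^\G_Z(U_w)$ vanishes in some $A^\G_{Y_w}(U_w)$ with $Y_w$ of codimension $\geq p-1$. Lemma \ref{lm:couple} with $r=\max(e,1)-1$ finishes the proof.
\end{proof}

The complex $\Cou_\tf(U,\F)$ of \cite{DKO} is formed like \eqref{eq:cousin}, using codimension in $B$ in place of codimension in $U$. It has $A(U)$ in degree $-1$ and $\bigoplus_{w\in B^{(p)}}A_{U_w}(U\times_BB_{(w)})$ in degree $p\geq0$.

\begin{theorem}\label{th:tf}
If $d\leq1$, then the canonical map $\Cou_\tf(U,\F)\to\Cou(U,\F)$ is a quasi-isomorphism for every $\F\in\SH(B)$.
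\end{theorem}

\begin{proof}
We may assume $B=B_{(z)}$. If $d=0$, both complexes are acyclic. Let $d=1$. By Proposition \ref{pr:efface} and Lemma \ref{lm:couple}, we have to compare the complexes
\[
A(U)\to A(U-U_z)\to A_{U_z}(U)\qquad\text{and}\qquad A(U)\to E^0\to D^1.
\]
Each is part of a long exact sequence. So each is exact in the middle, and the cokernel of its second map is naturally isomorphic to the kernel of its first. It suffices to show that the two kernels agree, and for this that a class in $A(U)$ supported on a closed subset $Z$ of codimension $\geq1$ vanishes on $U-U_z$.

The closure of $Z-U_z$ does not contain $\xi$, since $\xi$ has codimension one. Apply Proposition \ref{pr:efface} to this closure and to $j_*j^*\F$, where $j\colon B-z\to B$. By \eqref{eq:push}, the map $A_{Z-U_z}(U-U_z)\to A(U-U_z)$ is zero, as required.
\end{proof}

\subsection{A non-acyclic fiber}

The example rests on the classical fact that the divisor class group of a cone over an elliptic curve is not discrete; compare \cite{Dan}. Let $Q\subset\PP^2_{\mathbb C}$ be a smooth cubic, with a closed point $o$. Let $B\subset\A^3_{\mathbb C}$ be the affine cone over $Q$, with vertex $z$ and generic point $j\colon\eta\to B$. Then
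\[
U=(B\times Q)_{((z,o))}
\]
is an essentially smooth local $B$-scheme with $d=2$. Its generic fiber $U_\eta$ is regular and integral, of dimension at most one.

\begin{lemma}\label{lm:pic}
We have $\Pic(U_\eta)\neq0$.
\end{lemma}

\begin{proof}
Let $\widetilde B\to B$ be the blow-up of $z$. It is the total space of a line bundle $\rho\colon\widetilde B\to Q$, and the fiber over $z$ is the zero section $Q$. The smooth threefold $\widetilde X=\widetilde B\times Q$ contains the surface $Q\times Q$, and $U_\eta$ is an intersection of open subschemes of $\widetilde X$. Let $\Theta\subset\widetilde X$ be the graph of $\rho$. Suppose that $\cO(\Theta)$ is trivial on $U_\eta$. Then $\Theta$ is linearly equivalent to an integral combination of prime divisors $H\subset\widetilde X$ whose generic points lie outside $U_\eta$. These are of two kinds.

If $H$ does not dominate $\widetilde B$, it is the preimage of a divisor on $\widetilde B$. Then $\cO(H)|_{Q\times Q}$ is pulled back from the first factor.

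If $H$ dominates $\widetilde B$, then its image in $B\times Q$ misses $(z,o)$, since otherwise its generic point would lie in $U_\eta$. So $H$ misses $Q\times\{o\}$. The second projection then maps the divisor $H\cap(Q\times Q)$ to a proper closed subset of $Q$. Hence this divisor is a sum of fibers, and $\cO(H)|_{Q\times Q}$ is pulled back from the second factor.

In both cases the class of $\cO(H)|_{Q\times\{a\}}$ in $\Pic(Q)$ is independent of $a\in Q(\mathbb C)$. But $\Theta$ meets $Q\times Q$ in the diagonal, so $\cO(\Theta)|_{Q\times\{a\}}=\cO_Q(a)$. This is a contradiction, because distinct points of a curve of genus one are not linearly equivalent.
\end{proof}

Let $\KGL\in\SH(\eta)$ be the spectrum representing algebraic $K$-theory \cite[\S6.2]{Voe}.

\begin{theorem}\label{th:counter}
The complex $\Cou(U_\eta,\KGL)$ has nonzero cohomology in degrees $-1$ and $1$. For $\F=j_*\KGL$, the complex $\Cou_\tf(U,\F)$ is acyclic and $\Cou(U,\F)$ is not.
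\end{theorem}

\begin{proof}
Let $L$ be a nontrivial line bundle on $U_\eta$. The class $[L]-1\in K_0(U_\eta)$ has determinant $L$, so it is nonzero, and it vanishes at the generic point. Hence $H^{-1}\neq0$. Since $\dim U_\eta\leq1$, we have $D^2=0$ and $D^1=E^1$. By \eqref{eq:couple}, both $H^1$ and $H^{-1}$ are then isomorphic to the image of $D^1\to D^0$.

By \eqref{eq:push}, the same class is a nonzero element of $H^{-1}(\Cou(U,\F))$. The same formula shows that $\Cou_\tf(U,\F)$ vanishes in positive degrees and that its first differential is the identity of $A^{\KGL}(U_\eta)$.
\end{proof}

\begin{remark}
The scheme $U_\eta$ is also the fiber of $(\A^3\times Q)_{((0,o))}$ over the point $\eta\in\A^3_{\mathbb C}$, so the acyclicity of the fibers fails over a regular base as well. The step of \cite{DKO} contradicted by Lemma \ref{lm:pic} is Lemma 4.17(t3) there. It asserts that certain line bundles are trivial on a scheme finite over $U_\eta$, but such a scheme need not be semi-local.
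\end{remark}

\end{document}
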